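\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,array,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sU}{\mathsf{U}}

\title{A sharp bound for modular Sperner systems with restricted differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q$ be a power of a prime $p$, and let $L=\{b-s+1,\ldots,b\}\subseteq[q-1]$ with $p\nmid\binom bs$. Xu and Yip proved that if $\cF\subseteq2^{[n]}$ and $|A\setminus B|\in L\pmod q$ for all distinct $A,B\in\cF$, then $|\cF|\le\sum_{i=0}^s\binom{n-1}{i}$. We replace this by the sharp bound $\binom ns$: for all $n\ge2s-1$ if $3s\le p+2$, for $n\ge Cs^{3/2}$ if $s\le q-q/p$, and for $n\ge n_0(s)$ in all remaining cases. For a prime modulus, the range $n\ge Cs^{3/2}$ holds for an arbitrary set of $s$ nonzero residues, which answers the modular form of a question of Frankl in that range. The first result extends a theorem of Ge, Xu, and Zhao from the initial interval to all intervals and to the modular setting.
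\end{abstract}

\maketitle

\section{Introduction}
We write $[n]=\{1,\ldots,n\}$, and we use $2^{[n]}$ and $\binom{[n]}k$ for the families of all subsets and of all $k$-element subsets of $[n]$. The letter $p$ always denotes a prime, and $q$ denotes a power of $p$.

Given $L\subseteq[q-1]$, a family $\cF\subseteq2^{[n]}$ is \emph{$q$-modular $L$-differencing Sperner} if $|A\setminus B|\in L+q\Z$ whenever $A,B\in\cF$ are distinct. If $L$ is a set of positive integers and all these differences lie in $L$ itself, then $\cF$ is \emph{$L$-differencing Sperner}. Frankl~\cite{F85} proved in 1985 that a $p$-modular $L$-differencing Sperner system with $|L|=s$ has at most $\sum_{i=0}^s\binom ni$ members, and he asked whether the sum can be replaced by its last term. Nothing smaller is possible in general, as $\binom{[n]}s$ is an example with $L=[s]$. Liu and Liu~\cite{LL} lowered the bound to $\sum_{i=0}^s\binom{n-1}i$.

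Xu and Yip~\cite{XY} reached the same bound modulo prime powers. They call an interval $L=\{b-s+1,\ldots,b\}\subseteq[q-1]$ \emph{$q$-closed} if $p\nmid\binom bs$.

\begin{thm}[Xu/Yip]\label{XY}
Let $L$ be a $q$-closed interval of size $s$. Every $q$-modular $L$-differencing Sperner system $\cF\subseteq2^{[n]}$ satisfies
\[
|\cF|\le\sum_{i=0}^s\binom{n-1}i=\binom ns+\binom n{s-2}+\binom n{s-4}+\cdots.
\]
\end{thm}

In the non-modular setting, Ge, Xu, and Zhao~\cite{GXZ} recently settled the case $L=[s]$.

\begin{thm}[Ge/Xu/Zhao]\label{GXZ}
If $n\ge2s-1$ and $\cF\subseteq2^{[n]}$ is $[s]$-differencing Sperner, then $|\cF|\le\binom ns$.
\end{thm}

Our main result removes all the lower order terms from Theorem~\ref{XY} and from the bound of Liu and Liu. To treat both at once, call a nonempty set $L\subseteq[q-1]$ \emph{admissible} if $L$ is a $q$-closed interval, or if $q=p$ and $L$ is arbitrary.

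\begin{thm}\label{main}
There are an absolute constant $C$ and a function $n_0$ with the following property. Let $L\subseteq[q-1]$ be admissible with $|L|=s$, and let $\cF\subseteq2^{[n]}$ be $q$-modular $L$-differencing Sperner. Suppose that
\begin{enumerate}[(i)]
\item $s\le q-q/p$ and $n\ge Cs^{3/2}$, or
\item $n\ge n_0(s)$.
\end{enumerate}
Then
\[
|\cF|\le\binom ns,
\]
and equality is possible only if the sizes of all members of $\cF$ are congruent modulo $q$.
\end{thm}

The condition $s\le q-q/p$ is automatic when $q=p$. The choice $L=[q-1]$ gives the exact form of the $q$-modular Sperner theorem of~\cite{XY}.

\begin{cor}\label{qSperner}
For $n$ large in terms of $q$, the largest family $\cF\subseteq2^{[n]}$ such that $q\nmid|A\setminus B|$ for all distinct $A,B\in\cF$ has exactly $\binom n{q-1}$ members. If $q$ is prime, then $n\ge Cq^{3/2}$ suffices.
\end{cor}

For intervals of length up to about $p/3$, a different argument covers the whole range of $n$.

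\begin{thm}\label{alln}
Let $L$ be a $q$-closed interval of size $s$, where $3s\le p+2$. If $n\ge2s-1$ and $\cF\subseteq2^{[n]}$ is $q$-modular $L$-differencing Sperner, then $|\cF|\le\binom ns$.
\end{thm}

For $s\ge2$ the range cannot be extended, as shown by $L=[s]$ and $\binom{[2s-2]}{s-1}$. Choosing $p$ large, we extend Theorem~\ref{GXZ} to every interval.

\begin{cor}
Let $L$ consist of $s$ consecutive positive integers. If $n\ge2s-1$ and $\cF\subseteq2^{[n]}$ is $L$-differencing Sperner, then $|\cF|\le\binom ns$.
\end{cor}

Our last result improves Theorem~\ref{XY} for every $s\ge2$, with no relation assumed between $n$, $s$, and $q$.

\begin{thm}\label{three}
Let $n\ge3$, and let $L\subseteq[q-1]$ be admissible with $|L|=s$. If $\cF\subseteq2^{[n]}$ is $q$-modular $L$-differencing Sperner, then
\[
|\cF|\le\sum_{i=0}^s\binom{n-1}i-\sum_{i=0}^{s-2}\binom{n-3}i
=\binom ns+\sum_{i=0}^{s-3}\left(\binom{n-2}i+\binom{n-3}i\right).
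\]
\end{thm}

\subsection*{Structure of the paper}
Section~\ref{sec:background} discusses related work and outlines the arguments. Section~\ref{sec:prelim} collects the tools. Theorem~\ref{main} is proved in Section~\ref{sec:main}, and Theorems~\ref{alln} and~\ref{three} are proved in Section~\ref{sec:alln}.

\section{Background and overview of the paper}\label{sec:background}

\subsection{Uniform and non-modular versions}
When all members of $\cF$ have the same size modulo $q$, a restriction on differences is a restriction on intersections. Bounds of the form $\binom ns$ for such families go back to Frankl and Wilson~\cite{FW}. In particular, Heged\H{u}s and R\'onyai~\cite{HR2} proved the bound of Corollary~\ref{qSperner} under this assumption for $n\ge2(q-1)$. The difficulty lies in families with several sizes.

Before Theorem~\ref{GXZ}, the non-modular case $L=[s]$ was known for large $n$ by work of Frankl~\cite{F17} and of Gao, Liu, and Xu~\cite{GLX}. For a fixed set $L\ne[s]$ of $s$ positive integers, Ge, Xu, and Zhao~\cite{GXZ} also obtained the non-modular bound $(\frac s{s+1}+o_L(1))\binom ns$. These results do not apply to the modular problem, in which the differences may take about $sn/q$ integer values.

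\subsection{The two methods}
If $|A|\not\equiv|B|\pmod q$, then the conditions on $|A\setminus B|$ and on $|B\setminus A|$ combine into an equation of degree $s-1$. For Theorem~\ref{main}, we multiply these equations by the variables and pass to leading monomials. This turns a subfamily into a set of vertices of the Johnson graph, and each vertex of its boundary yields an additional relation. An isoperimetric inequality then shows that one residue class of sizes dominates. A second use of the same inequality, with errors proportional to the number of remaining sets, shows that there are no remaining sets.

For Theorem~\ref{alln}, we push the members of $\cF$ down one level at a time, as in Sperner's argument, but we treat them as linear functionals on polynomials. In characteristic zero and for $L=[s]$, this is a dual form of the homogenization in~\cite{GXZ}. Modulo $p$ the push may have a kernel, and the main work is to recover the lost dimensions.

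\begin{rem}
One expects $|\cF|\le\binom ns$ for every admissible $L$ and every $n\ge2s-1$. We do not prove this. The threshold $s^{3/2}$ arises because the isoperimetric gain has relative size about $1/\sqrt s$, while our error terms have relative size about $s/n$.
\end{rem}

\section{Preliminaries}\label{sec:prelim}
From now on, $L$ is admissible, $|L|=s$, and $\cF\subseteq2^{[n]}$ is a nonempty $q$-modular $L$-differencing Sperner system. We put $N=\binom ns$ and $\ell_0=\min L$, and we work over an infinite field $\K$ of characteristic $p$.

\subsection{Multilinear polynomials}
We identify functions $2^{[n]}\to\K$ with multilinear polynomials in $x_1,\ldots,x_n$, so that $x_i^2=x_i$. Write $x_S=\prod_{i\in S}x_i$, and let $\partial_iF$ be the coefficient of $x_i$ in $F$. Let $P_k$ be the space of polynomials of degree at most $k$, with $P_k=0$ for $k<0$. For $B\subseteq[n]$, put $B^c=[n]\setminus B$ and
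\[
h_B(A)=|A\cap B|,\qquad h=h_{[n]},\qquad e_k(B)=\binom{h_B}k=\sum_{S\in\binom Bk}x_S.
\]

A function $\phi:\Z\to\K$ has \emph{degree at most $k$} if it is a linear combination of $\binom y0,\ldots,\binom yk$. It is \emph{monic of degree $k$} if moreover the last coefficient is $1$. In that case, for every integer $c$, the polynomial $\phi(c\pm h_B)$ uses only the variables indexed by $B$ and lies in $(\pm1)^ke_k(B)+P_{k-1}$.

Let $\Delta\phi(y)=\phi(y+1)-\phi(y)$, so that $\Delta\binom yk=\binom y{k-1}$. If $t$ is a power of $p$, then translation by $t$ is the operator $(1+\Delta)^t=1+\Delta^t$. Hence the functions of period $t$ are exactly those of degree less than $t$.

Since $L$ is admissible, the function
\[
g(y)=\frac1{s!}\prod_{\ell\in L}(y-\ell)
\]
is well defined modulo $p$ and monic of degree $s<q$. For an interval it equals $\binom{y-\ell_0}s$. It vanishes on $L+q\Z$, and $g(0)\ne0$. Thus, for $B\in\cF$, each of
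\begin{equation}\label{fB}
f_B=g(|B|-h_B),\qquad f_B'=g(h_{B^c})
\end{equation}
is an element of $P_s$ that is nonzero at $B$ and zero at all other members of $\cF$.

\subsection{Leading sets}
Order the subsets of $[n]$ by size, and for equal sizes let $S>S'$ if $\min(S\triangle S')\in S$. The \emph{leading set} of $F\ne0$ is the largest $S$ such that $x_S$ occurs in $F$. The leading sets of a space are those of its nonzero elements, and their number is the dimension of the space. If $F$ has leading set $S$, then $x_iF$ has leading set $S\cup\{i\}$ for $i\notin S$, and $\partial_iF$ has leading set $S\setminus\{i\}$ for $i\in S$.

A set $S$ is a \emph{ballot set} if $|S\cap[j]|\le j/2$ for all $j$, and then $x_S$ is a \emph{ballot monomial}. For $i\le n/2$ there are $\binom ni-\binom n{i-1}$ ballot sets of size $i$. So if $n\ge2s$, there are $N$ ballot sets of size at most $s$. Let $\cL_c$ be the space of polynomials in $P_s$ that vanish at every set of size congruent to $c$ modulo $q$. The next lemma is due to Heged\H{u}s and R\'onyai~\cite{HR1,HR2}; we recall the short proof.

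\begin{lem}\label{ballot}
\begin{enumerate}[(i)]
\item Every non-ballot set of size at most $s$ is a leading set of $\cL_c$.
\item If $s\le c\le n-s$, then the ballot monomials of degree at most $s$ are linearly independent on $\binom{[n]}c$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The first violation of the ballot condition gives $r\le s$ with $|S\cap[2r-1]|=r$. Let $T=[2r-1]\setminus S$. If $|A|\equiv c\pmod q$, then $c-h_{T^c}(A)$ is congruent to $|A\cap T|\le r-1$. So $\binom{c-h_{T^c}}r$ lies in $\cL_c$, and its leading set is $S\cap[2r-1]$. Now multiply by $x_{S\setminus[2r-1]}$.

(ii) Let $F$ have a ballot leading set $S=\{i_1,\ldots,i_r\}$ with $r\le s$. Choose distinct elements $j_l<i_l$ outside $S$, and a set $Z$ of size $c-r$ avoiding all these $2r$ elements. Consider the sum of $(-1)^{|T\setminus S|}F(Z\cup T)$ over all sets $T$ consisting of one element from each pair $\{j_l,i_l\}$. Only monomials meeting every pair contribute, and $S$ is the smallest set meeting every pair. So the sum is the coefficient of $x_S$, and $F$ does not vanish on $\binom{[n]}c$.
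\end{proof}

\subsection{Shadows and isoperimetry}
For $\cD\subseteq\binom{[n]}s$, the \emph{shadow} of $\cD$ is the family of $(s-1)$-sets contained in a member of $\cD$. Let $\Gamma\cD$ be the family of $s$-sets containing a member of the shadow. We use the following consequence of~\cite[Theorem~2]{CEK}, where the bound is proved with $\sqrt{n/(s(n-s))}$ in place of $1/\sqrt s$.

\begin{thm}[Christofides/Ellis/Keevash]\label{CEK}
If $1\le s<n$ and $\cD\subseteq\binom{[n]}s$, then
\[
|\Gamma\cD|\ge|\cD|+\frac{|\cD|(N-|\cD|)}{5N\sqrt s}.
\]
\end{thm}

We also need Lov\'asz's form of the Kruskal--Katona theorem~\cite[Problem~13.31]{Lov}: if $|\cD|=\binom xs$ with real $x\ge s$, then the shadow has at least $\binom x{s-1}$ members. By double counting, this gives
\begin{equation}\label{KK}
|\Gamma\cD|\ge\frac{n-s+1}s\binom x{s-1}=\frac{n-s+1}{x-s+1}\,|\cD|.
\end{equation}
The following lemma connects these inequalities with polynomials.

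\begin{lem}\label{shadow}
Let $B_1,\ldots,B_m\subseteq[n]$. Let $V$ be the span of the $e_{s-1}(B_l)$, and let $V'$ be the span of the $e_s(B_l)$. There is $\cD\subseteq\binom{[n]}s$ with $\dim V'-\dim V\le|\cD|\le\dim V'$ whose shadow consists of leading sets of $V$.
\end{lem}
\begin{proof}
Let $G$ consist of the polynomials $\sum_l\alpha_le_s(B_l)$ with $\sum_l\alpha_le_{s-1}(B_l)=0$. It has codimension at most $\dim V$ in $V'$. The identity
\[
\partial_ie_s(B)=\mathbf 1_{i\in B}\,e_{s-1}(B)-x_i\partial_ie_{s-1}(B)
\]
shows that $\partial_iG\subseteq V$ for all $i$. Take $\cD$ to be the family of leading sets of $G$.
\end{proof}

\section{$q$-modular $L$-differencing Sperner systems}\label{sec:main}
In this section $\varepsilon=s/n\le1/30$, and the constants in $O(\cdot)$ are absolute. Let $\cE_j$ be the span of all products $\binom hrF$ with $F\in P_{j-l}$, where $l\ge1$ and $0\le r\le4l^2$. Then $P_{j-1}\subseteq\cE_j$ and $P_i\cE_j\subseteq\cE_{i+j}$. Since $\dim P_{s-l}\le2(2\varepsilon)^lN$, we have
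\begin{equation}\label{dimE}
\dim P_{s-1}\le4\varepsilon N,\qquad\dim\cE_s=O(\varepsilon N).
\end{equation}

\subsection{Lowering the degree}
For each $k\in[s]$, choose weights $w_R\in\K$ for $R\in\binom{[n]}{k-1}$ such that $\sum_{R\subseteq S}w_R\ne0$ for every $(s-1)$-set $S$. This is possible because $\K$ is infinite. Let $T_k$ be the linear map on homogeneous polynomials of degree $s-1$ that multiplies $x_S$ by this sum. It is invertible and preserves leading sets.

\begin{defn}
Let $\cX\subseteq\cF$ be nonempty and let $B\in\cF$. Suppose that there is a power $t$ of $p$, with $1\le t<q$, that is the exact power of $p$ dividing $|A|-|B|$ for every $A\in\cX$. Then $B$ has \emph{type} $k=\max\{1,s+t-q+1\}$ with respect to $\cX$.
\end{defn}

Note that $k\le\min\{s,t\}$. If $s\le q-q/p$, then the only possible type is $1$.

\begin{lem}\label{reduce}
Let $B$ have type $k$ with respect to $\cX$.
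\begin{enumerate}[(i)]
\item The polynomial $T_ke_{s-1}(B)$ agrees on $\cX$ with an element of $\cE_{s-1}$.
\item Suppose that all sizes in $\cX$ are congruent modulo $q$, and let $\tilde B\in\{B,B^c\}$. Then some $\psi_B\in T_ke_{s-1}(\tilde B)+P_{s-2}$ vanishes on $\cX$ and uses only the variables indexed by $\tilde B$.
\end{enumerate}
\end{lem}
\begin{proof}
If $t=1$, let $\gamma=g$. Otherwise $L$ is an interval, and we let $\gamma(y)=\binom{y-\ell_0}{s+t-k}$. In both cases $\gamma$ is monic of degree $s+t-k$, which lies between $s$ and $q-1$, and $\gamma$ vanishes on $L+q\Z$.

For $A\in\cX$, write $v=|B\setminus A|$ and $|A|-|B|=td$, where $p\nmid d$. Then $|A\setminus B|=v+td$, so $\gamma(v+td)-\gamma(v)=0$. Translation by $td$ is $(1+\Delta^t)^d$. Expanding this power and dividing by $d$, we obtain
\begin{equation}\label{key}
\Delta^t\gamma(v)+\sum_{i\ge2}\frac1d\binom di\Delta^{it}\gamma(v)=0.
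\end{equation}
The sum is finite, and the expansion is also valid for $d<0$. The function $\Delta^t\gamma$ is monic of degree $s-k$, and $\Delta^{it}\gamma$ has degree at most $s-k-l$, where $l=(i-1)t$.

(i) We claim that $\frac1d\binom di$ is given by a function of $|A|$ of degree at most $4l^2$. If $i<p$, it equals $\frac1i\binom{d-1}{i-1}=\frac1i\binom{td-t}l$ in $\K$. If $i\ge p$, it depends only on $d$ modulo the least power of $p$ exceeding $i$, which is at most $i^2$. It therefore extends to a function of $|A|$ whose period is a power of $p$ not exceeding $ti^2\le4l^2$. This proves the claim.

As $v=|B|-h_B(A)$, equation~\eqref{key} now shows that $e_{s-k}(B)$ agrees on $\cX$ with an element of $\cE_{s-k}$. We finish by using
\begin{equation}\label{mult}
e_{s-k}(B)\sum_{R\in\binom B{k-1}}w_Rx_R\ \in\ T_ke_{s-1}(B)+P_{s-2}.
\end{equation}

(ii) Only terms with $it<q$ occur in~\eqref{key}. Their coefficients depend only on $d$ modulo $q/t$, so they are constant on $\cX$. Moreover, $v\equiv c\pm h_{\tilde B}(A)\pmod q$ on $\cX$ for a constant $c$. Hence some element of $e_{s-k}(\tilde B)+P_{s-k-1}$ in the variables indexed by $\tilde B$ vanishes on $\cX$. Multiply it as in~\eqref{mult}, with $\tilde B$ in place of $B$.
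\end{proof}

\subsection{Two large subfamilies}

\begin{prop}\label{split}
Let $\cX,\cY\subseteq\cF$, and suppose that all members of $\cY$ have the same type $k$ with respect to $\cX$. Then
\[
|\cX|+|\cY|+\frac{|\cX||\cY|}{5N\sqrt s}\le N+O(\varepsilon N).
\]
\end{prop}
\begin{proof}
Apply Lemma~\ref{shadow} to the members of $\cY$. The polynomials $f_B$ are linearly independent and lie in $\pm e_s(B)+P_{s-1}$, so $\dim V'\ge|\cY|-\dim P_{s-1}$. As $V\subseteq P_{s-1}$, we obtain
\[
|\cY|\le|\cD|+O(\varepsilon N).
\]
Every $S\in\Gamma\cD$ is the leading set of some $x_iF$ with $F\in T_kV$. By Lemma~\ref{reduce}(i), this polynomial agrees on $\cX$ with an element of $\cE_s$. By induction along the order of sets, the restriction of $P_s$ to $\cX$ is spanned by $\cE_s$ and the monomials $x_S$ with $S\in\binom{[n]}s\setminus\Gamma\cD$. This restriction has dimension $|\cX|$ by~\eqref{fB}. Therefore
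\[
|\cX|\le N-|\Gamma\cD|+O(\varepsilon N).
\]
The two inequalities imply $|\cX||\cY|\le|\cD|(N-|\cD|)+O(\varepsilon N^2)$. Add them and apply Theorem~\ref{CEK}.
\end{proof}

\subsection{One dominant residue class}
The error in Proposition~\ref{split} is too large when $\cY$ is small. To reduce it, we measure how strongly a space $M\subseteq P_s$ depends on a typical variable:
\[
\sigma(M)=\frac1n\sum_{i=1}^n\dim\partial_iM.
\]

\begin{lem}\label{sigma}
If $s\le a\le n/2$ and $M$ is a subspace of $P_s$, then $\dim(M\cap\cL_a)\le\frac54\sigma(M)$.
\end{lem}
\begin{proof}
Let $Z=M\cap\cL_a$. Let $Z_j$ consist of the elements of $Z$ that vanish on all sets of sizes $a,\ldots,a+j$, so that $Z_0=Z$. We have $Z_s=0$. Indeed, if $F\in P_s$ has leading set $S$ and $A$ is an $a$-set disjoint from $S$, then the coefficient of $x_S$ is an alternating sum of the values $F(A\cup S')$ with $S'\subseteq S$.

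Fix $0\le j<s$ and put $c=a+j+1$. For $F\in Z_j$, let $\rho_j(F)$ be the combination of ballot monomials of degree at most $s$ that agrees with $F$ on $\binom{[n]}c$. By Lemma~\ref{ballot}, this defines a linear map $\rho_j$ with kernel $Z_{j+1}$.

Suppose that $F\in Z_j$ and $\partial_iF=0$, where $i>2s$. Since $F$ vanishes on all $(c-1)$-sets, it vanishes on all $c$-sets containing $i$. So $\rho_j(F)|_{x_i=1}$ vanishes on $\binom{[n]\setminus\{i\}}{c-1}$. Its monomials are ballot monomials for the ordered set $[n]\setminus\{i\}$, because the ballot condition for a set of size at most $s$ concerns only the first $2s$ positions. By Lemma~\ref{ballot}(ii), it is the zero polynomial. Thus $\rho_j(F)$ is zero or has a leading set containing $i$.

Consequently, for $i>2s$, the dimension of $Z\cap\ker\partial_i$ is at most the number of pairs $(j,S)$ such that $S$ is a leading set of $\rho_j(Z_j)$ and $i\in S$. Without the last condition there are $\dim Z$ pairs, and each has $|S|\le s$. Hence
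\[
n\sigma(M)\ge\sum_{i>2s}\dim\partial_iZ\ge(n-2s)\dim Z-s\dim Z\ge\tfrac45n\dim Z.\qedhere
\]
\end{proof}

\begin{prop}\label{dominant}
Let $\cX\subseteq\cF$ have at least $N/2$ members, whose sizes are all congruent modulo $q$. Then $z=N-|\cX|$ is nonnegative. If $\cY\subseteq\cF$ consists of $m$ sets of the same type $k$ with respect to $\cX$, then there is $\cD\subseteq\binom{[n]}s$ such that, with $\eta=\varepsilon(m+z)$,
\[
m-O(\eta)\le|\cD|\le m\qquad\text{and}\qquad|\Gamma\cD|\le3z-2m+O(\eta).
\]
\end{prop}
\begin{proof}
By~\eqref{dimE}, some member of $\cX$ has size $a$ with $s\le a\le n-s$. Complementing all sets preserves the hypotheses, so we may assume $a\le n/2$.

Let $I_j$ be the space of polynomials in $P_j$ vanishing on $\cX$, and let $\mu_j$ be the number of its ballot leading sets. We have $\cL_a\subseteq I_s$ and $\dim(P_s/I_s)=|\cX|$. So Lemma~\ref{ballot}(i) gives $z=\mu_s\ge0$. If $S$ is a ballot leading set of $I_{s-1}$, then $S\cup\{i\}$ is a ballot leading set of $I_s$ for each $i>2s$ outside $S$. Hence $(n-3s)\mu_{s-1}\le s\mu_s$, and $\mu_{s-1}=O(\eta)$.

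For $j\le s$, Lemma~\ref{ballot}(i) shows that $\cL_a\cap P_j$ has codimension at most $\mu_j$ in $I_j$. Together with Lemma~\ref{sigma}, this gives
\begin{equation}\label{A}
\dim M\le\mu_j+\tfrac54\sigma(M)\qquad\text{for every subspace }M\subseteq I_j.
\end{equation}
Adjoining a polynomial that uses at most $n/2+1$ variables increases $\sigma$ by at most $\frac12+\frac1n\le\frac8{15}$. So if $M\subseteq I_j$ is spanned by a subspace $M_0$ and $r$ such polynomials, then
\begin{equation}\label{B}
\dim M\le\mu_j+\tfrac54\sigma(M_0)+\tfrac23r.
\end{equation}

For $B\in\cY$, put $(\tilde B,\tilde f_B)=(B,f_B)$ if $|B|\le n/2$, and $(\tilde B,\tilde f_B)=(B^c,f_B')$ otherwise. Take $\psi_B$ from Lemma~\ref{reduce}(ii). Let $U$, $\Psi$, $V$, and $V'$ be the spans of the polynomials $\tilde f_B$, $\psi_B$, $e_{s-1}(\tilde B)$, and $e_s(\tilde B)$, respectively, over $B\in\cY$. Then $U\subseteq I_s$, $\dim U=m$, and $\Psi\subseteq I_{s-1}$.

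\smallskip
\emph{Step 1: $\dim V=O(\eta)$.} Apply~\eqref{B} with $M=\Psi$, $M_0=0$, and $r=\dim\Psi$. It gives $\dim\Psi\le3\mu_{s-1}$. The parts of degree $s-1$ of the elements of $\Psi$ form the space $T_kV$, so $\dim V\le\dim\Psi=O(\eta)$.

\smallskip
\emph{Step 2: $\sigma(U)=O(\eta)$.} Put $\omega_B=\sum_{j=0}^{s-1}e_j(\tilde B)$. Let $W$ be the span of all $\omega_B$, and let $W_i$ be the span of those with $i\in\tilde B$. In an element of $W_i$, the monomials $x_S$ and $x_{S\cup\{i\}}$ have equal coefficients whenever $|S|\le s-2$. So every leading set of $W_i\cap P_{s-2}$ contains $i$. This space has codimension at most $\dim V$ in $W_i$. Also, $W$ has at most $m$ leading sets, each of size less than $s$. Therefore
\[
\sum_{i=1}^n\dim W_i\le n\dim V+sm.
\]
Write $g(y)=\sum_jc_j\binom yj$. Then
\[
f_B=\sum_{S\subseteq B}c_{|S|}\prod_{l\in S}(1-x_l),\qquad f_B'=\sum_{S\subseteq B^c}c_{|S|}x_S.
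\]
If $i\notin\tilde B$, then $\partial_i\tilde f_B=0$. If $i\in\tilde B$, then $\partial_i\tilde f_B$ is the image of $\omega_B$ under one of two linear maps that do not depend on $B$. These maps kill $x_S$ when $i\in S$, and otherwise send it to $-c_{|S|+1}\prod_{l\in S}(1-x_l)$ and to $c_{|S|+1}x_S$, respectively. Hence $\dim\partial_iU\le2\dim W_i$, and $\sigma(U)\le2\dim V+2\varepsilon m=O(\eta)$.

\smallskip
\emph{Step 3: the family $\cD$.} By~\eqref{A} and Step 2,
\[
\dim(U\cap P_{s-1})\le\mu_{s-1}+\tfrac54\sigma(U)=O(\eta).
\]
The parts of degree $s$ of the elements of $U$ form the space $V'$, so $\dim V'=m-O(\eta)$. Lemma~\ref{shadow}, applied to the sets $\tilde B$, gives a family $\cD$ of the required size. Its shadow consists of leading sets of $V$, and these are also leading sets of $\Psi$.

\smallskip
\emph{Step 4: the size of $\Gamma\cD$.} Let $M=U+\sum_ix_i\Psi\subseteq I_s$, and write $\dim M=m+r$. Every member of $\Gamma\cD$ is a leading set of $M$, so $|\Gamma\cD|\le m+r$. The space $M$ is spanned by $U$ and $r$ of the polynomials $x_i\psi_B$. Hence~\eqref{B} gives $m+r\le z+O(\eta)+\frac23r$, that is, $m+r\le3z-2m+O(\eta)$.
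\end{proof}

\subsection{Proof of Theorem~\ref{main}}
By a \emph{class modulo $p^e$} we mean the set of all members of $\cF$ whose size has a given residue modulo $p^e$. Suppose that $|\cF|\ge N$. It suffices to show that $\cF$ is a single class modulo $q$, since Proposition~\ref{dominant} then gives $|\cF|\le N$. Note that $|\cF|\le\dim P_s\le(1+4\varepsilon)N$.

\begin{proof}[Proof under assumption (i)]
Here $\varepsilon\sqrt s\le1/C$, and all types equal $1$. Take the largest $e\ge0$ such that $p^e\le q$ and some class modulo $p^e$ has more than $\frac23|\cF|$ members.

Suppose that $p^e<q$. This class splits into classes modulo $p^{e+1}$, each with at most $\frac23|\cF|$ members. Some union $\cX$ of them satisfies $\frac13|\cF|\le|\cX|\le\frac23|\cF|$. For $B\in\cY=\cF\setminus\cX$, the exact power of $p$ dividing $|A|-|B|$ is at most $p^e$ and is the same for all $A\in\cX$. Since $|\cX||\cY|\ge\frac29N^2$, Proposition~\ref{split} gives $1/\sqrt s=O(\varepsilon)$. This is false when $C$ is large.

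So some class $\cX$ modulo $q$ has more than $\frac23|\cF|$ members. Apply Proposition~\ref{dominant} with $\cY=\cF\setminus\cX$. We have $z\le m\le N/2$, and hence, for large $C$,
\[
m/2\le|\cD|\le N/2,\qquad|\Gamma\cD|-|\cD|=O(\varepsilon m).
\]
Theorem~\ref{CEK} gives $m/(20\sqrt s)=O(\varepsilon m)$. For large $C$, this forces $m=0$.
\end{proof}

\begin{proof}[Proof under assumption (ii)]
By the previous case we may assume $s>q-q/p$, so that $q<2s$. Thus we may fix $s$ and $q$ and let $n\to\infty$.

Suppose that a class modulo $p^e<q$ has $|\cF|-o(N)$ members, as is the case for $e=0$. Let $\cX$ be the largest class modulo $p^{e+1}$ inside it, and let $\cY$ be the rest of it. Proposition~\ref{split} gives $|\cX||\cY|=o(N^2)$, and so $|\cY|=o(N)$. By induction, there is a class $\cX$ modulo $q$ with $w=|\cF\setminus\cX|=o(N)$.

Suppose that $w>0$. Some $m\ge w/s$ members of $\cF\setminus\cX$ have the same type with respect to $\cX$. As $z\le w$, Proposition~\ref{dominant} gives, for large $n$, a family $\cD$ with
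\[
w/(2s)\le|\cD|\le w,\qquad|\Gamma\cD|\le4w\le8s|\cD|.
\]
But $|\cD|=\binom xs$ with $x=o(n)$, which contradicts~\eqref{KK}.
\end{proof}

\section{Proof of Theorem~\ref{alln} and Theorem~\ref{three}}\label{sec:alln}

\subsection{Functionals on a level}
Assume the hypotheses of Theorem~\ref{alln}. As $s<p$ and $L$ is $q$-closed, $L$ contains no multiple of $p$. After reducing modulo $p$, we may therefore assume that $q=p$. Functions on $\Z$ of degree at most $s$ are now ordinary polynomials over $\K$.

Define $\sU x_S=\sum_{i\notin S}x_{S\cup\{i\}}$ and $\sD=\sum_i\partial_i$. These maps are adjoint for the bilinear form $\langle\cdot,\cdot\rangle$ in which the monomials are orthonormal. For $F$ homogeneous of degree $i$, we have
\begin{equation}\label{UD}
\sU F=(h-i)F,\qquad(\sD\sU-\sU\sD)F=(n-2i)F.
\end{equation}
We use three standard facts.
\begin{enumerate}[(F1)]
\item If $\nu$ is homogeneous of degree $j$ and $\sD\nu=0$, then $\sD\sU^{r+1}\nu=(r+1)(n-2j-r)\sU^r\nu$.
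\item The eigenvalues of the integer matrix of $\sD\sU$ in degree $j-1$ are among the numbers $r(n-2j+1+r)$ with $1\le r\le j$.
\item Over $\K$, the map $\sU$ is injective in every degree $i\le s-1$.
\end{enumerate}
The first two follow from~\eqref{UD} by induction. The third follows from Wilson's theorem~\cite{W}: for $n\ge2i+1$, the inclusion matrix of $i$-sets against $(i+1)$-sets has a diagonal form over $\Z$ with $\binom ni$ diagonal entries, all in $[i+1]$.

For an integer $c$, let $E_c$ be the space of linear functionals on $P_s$ that vanish on $(h-c)P_{s-1}$. It contains evaluation at every set of size congruent to $c$ modulo $p$. By (F3), multiplication by $h-c$ is injective on $P_{s-1}$, so $\dim E_c=N$. For a functional $\lambda$, put $\lambda_i=\sum_{|S|=i}\lambda(x_S)x_S$. Then $\lambda(e_i(B))=\lambda_i(B)$, and~\eqref{UD} gives
\begin{equation}\label{level}
\lambda\in E_c\iff\sD\lambda_{i+1}=(c-i)\lambda_i\quad\text{for }0\le i<s.
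\end{equation}
Define $\tau_c:P_s\to P_s$ by $\tau_cx_S=(c-|S|)x_S$. By~\eqref{level}, the map $\lambda\mapsto\lambda\circ\tau_c$ sends $E_c$ into $E_{c-1}$.

\subsection{Proof of Theorem~\ref{alln}}
For $A,B\in\cF$, let $u(A,B)\in L\cup\{0\}$ be the residue of $|A\setminus B|$, and put $d(A,B)=u(A,B)-u(B,A)$. Then $|d(A,B)|\le s-1$ and $d(A,B)\equiv|A|-|B|\pmod p$. The sum of $d$ around a triangle is a multiple of $p$ of absolute value at most $3(s-1)<p$, so it is zero. Fix $A_0\in\cF$ and define the \emph{height} of $A$ to be $a(A)=|A_0|+d(A,A_0)$. Then
\[
a(A)\equiv|A|\pmod p,\qquad a(A)-a(B)=d(A,B).
\]
Let $c_-$ and $c_+$ be the least and greatest heights, so that $c_+-c_-\le s-1$.

Let $L_d$ consist of the $s-d$ smallest elements of $L$, and write $v_B=|B|-h_B$. If $a(A)-a(B)=d>0$, then $v_B(A)=|B\setminus A|\in L_d+p\Z$. For $c_-\le c\le c_+$, let $Q_c$ be the span of all polynomials $\phi(v_B)$ such that $B\in\cF$, $a(B)<c$, $\deg\phi\le s$, and $\phi$ vanishes on $L_{c-a(B)}$. Thus $Q_c$ vanishes at every member of height $c$.

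Since $\tau_c=c-\sum_ix_i\partial_i$, we have $\tau_c\phi(v_B)=\phi^*(v_B)$, where
\[
\phi^*(y)=c\,\phi(y)+(|B|-y)\bigl(\phi(y+1)-\phi(y)\bigr).
\]
Here $\deg\phi^*\le s$, and $\phi^*$ vanishes on $L_{d+1}$ if $\phi$ vanishes on $L_d$. Hence
\begin{equation}\label{push}
\tau_cQ_{c-1}\subseteq Q_c,\qquad\text{and}\qquad\tau_cf_B\in Q_c\ \text{ if }a(B)=c-1.
\end{equation}

For $c=c_+,\ldots,c_-$ we construct spaces $W_c\subseteq E_c$ and $J_c\subseteq P_s$ with the following properties.
\begin{enumerate}[(a)]
\item Every functional in $W_c$ vanishes on $Q_c+J_c$.
\item $J_c$ is spanned by homogeneous polynomials in $\ker\sD$, each of degree congruent modulo $p$ to one of $c+1,\ldots,c_+$. They vanish at all members of height at most $c$.
\item $J_c\cap(h-c)P_{s-1}=0$.
\item $\dim W_c+\dim J_c$ is the number of members of height at least $c$.
\end{enumerate}
By (a) and (c), we have $\dim W_c+\dim J_c\le\dim E_c=N$. So (d) for $c=c_-$ proves the theorem.

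Start with $J_{c_+}=0$, and let $W_{c_+}$ be spanned by the evaluations at the members of height $c_+$. These are linearly independent by~\eqref{fB}.

Now suppose that $c>c_-$ and that $W_c$ and $J_c$ are given. By (b), the map $\tau_c$ restricts to an automorphism of $J_c$. Call a functional in $E_{c-1}$ \emph{good} if it vanishes on $Q_{c-1}+J_c$ and on every $f_B$ with $a(B)=c-1$. By (a) and~\eqref{push}, the space $W'=\{\lambda\circ\tau_c:\lambda\in W_c\}$ consists of good functionals. Let
\[
Z=\{\lambda\in W_c:\lambda\circ\tau_c=0\}.
\]
If $Z=0$, put $W''=W'$ and $J_{c-1}=J_c$.

Suppose that $Z\ne0$. Then $c\equiv j\pmod p$ for a unique $j$ with $0\le j\le s$. Every functional in $W'$ vanishes on all monomials of degree $j$. For $\lambda\in Z$ we have $\lambda_i=0$ for $i\ne j$, and $\nu=\lambda_j$ satisfies $\sD\nu=0$ by~\eqref{level}. Let $H$ be the space of these polynomials $\nu$, so that $\dim H=\dim Z$. We claim that
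\begin{equation}\label{vanish}
\nu(B)=0\qquad\text{whenever }\nu\in H,\ B\in\cF,\text{ and }a(B)<c.
\end{equation}
Indeed, $g(j-h_B)=g(v_B+c-a(B))$ lies in $Q_c$. In its expansion in $e_0(B),\ldots,e_s(B)$, the coefficient of $e_j(B)$ is $\pm\Delta^jg(0)=\pm\binom{-\ell_0}{s-j}$. This is nonzero because $L\subseteq[p-1]$. Applying $\lambda$ proves~\eqref{vanish}. We now recover the $\dim Z$ lost dimensions in one of two ways.

\smallskip
\emph{Case 1: $p\nmid n-2j-r$ for all $0\le r<s-j$.} Put $\beta_0=1$ and $\beta_{r+1}=-\beta_r/(n-2j-r)$. For $\nu\in H$, define a functional $\lambda^\nu$ by
\[
\lambda^\nu_i=0\quad(i<j),\qquad\lambda^\nu_{j+r}=\beta_r\sU^r\nu\quad(0\le r\le s-j).
\]
By (F1) and~\eqref{level}, it lies in $E_{c-1}$. If $a(B)<c$, then~\eqref{UD} and~\eqref{vanish} give $\lambda^\nu(e_i(B))=0$ for all $i\le s$. Next, a homogeneous generator $\nu'$ of $J_c$ has degree $j'\ne j$. If $j'<j$, then clearly $\lambda^\nu(\nu')=0$. If $j'=j+r$ with $r\ge1$, then $\lambda^\nu(\nu')=\beta_r\langle\sU^{r-1}\nu,\sD\nu'\rangle=0$. So $\lambda^\nu$ is good. Put
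\[
W''=W'\oplus\{\lambda^\nu:\nu\in H\},\qquad J_{c-1}=J_c.
\]
The sum is direct because $\lambda^\nu_j=\nu$.

\smallskip
\emph{Case 2: $n-2j\equiv r_0\pmod p$ for some $0\le r_0<s-j$.} Put
\[
W''=W',\qquad J_{c-1}=J_c\oplus H.
\]
The sum is direct by the condition on degrees in (b). In this case
\begin{equation}\label{H}
H\cap(h-c+1)P_{s-1}=0.
\end{equation}
To see this, suppose that a nonzero $\nu\in H$ lies in $(h-c+1)P_{s-1}$. Comparing the parts of highest degree and using (F3), we find that $j\ge1$ and $\nu=\sU F$, where $F\ne0$ is homogeneous of degree $j-1$. Then $\sD\sU F=0$. But the eigenvalues in (F2) are congruent to $r(r_0+1+r)$, where both factors lie in $[s]$. So $\sD\sU$ is invertible over $\K$ in degree $j-1$, a contradiction.

\smallskip
In every case, $W''$ consists of good functionals vanishing on $J_{c-1}$, and
\[
\dim W''+\dim J_{c-1}=\dim W_c+\dim J_c.
\]
Property (b) holds for $J_{c-1}$ by~\eqref{vanish}. To check (c), take an element $F+\nu$ of $J_{c-1}\cap(h-c+1)P_{s-1}$, where $F\in J_c$, and where $\nu\in H$ in Case 2 and $\nu=0$ otherwise. It is killed by $\lambda\circ\tau_c$ for every $\lambda\in E_c$. Since $\tau_c\nu=0$, this means that $\tau_cF\in J_c\cap(h-c)P_{s-1}=0$. So $F=0$, and then $\nu=0$ by~\eqref{H}.

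Finally, let $W_{c-1}$ be spanned by $W''$ and the evaluations at the members of height $c-1$. These evaluations vanish on $Q_{c-1}+J_{c-1}$, which gives (a). They are linearly independent modulo $W''$, because $W''$ kills $f_B$ whenever $a(B)=c-1$. This gives (d) and completes the construction.\qed

\subsection{Proof of Theorem~\ref{three}}
The bounds in~\cite{LL,XY} come from eliminating one variable, following Snevily~\cite{Sn}. We work with three variables. Restrictions to three coordinates are also used in~\cite{GWXZ} for Sperner systems of bounded VC-dimension.

Let $R$ be the space of functions $\cF\to\K$, and let $\Phi_k\subseteq R$ be spanned by the polynomials of degree at most $k$ in $x_4,\ldots,x_n$. Let $\{i,j,l\}=\{1,2,3\}$. If $B\in\cF$ contains both or neither of $i$ and $j$, then one of $f_B$ and $f_B'$ avoids $x_i$ and $x_j$. So the indicator function of the member $B$ lies in $\Phi_s+x_l\Phi_{s-1}$. Every $B$ has such a pair $\{i,j\}$, and therefore
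\[
R=\Phi_s+x_1\Phi_{s-1}+x_2\Phi_{s-1}+x_3\Phi_{s-1}.
\]
For $\phi\in\Phi_{s-1}$, the function $(x_1+x_2-1)\phi$ is supported on members containing both or neither of $1$ and $2$. Hence it lies in $\Phi_s+x_3\Phi_{s-1}$, and the summand $x_1\Phi_{s-1}$ is redundant. We conclude that
\[
|\cF|=\dim R\le\sum_{i=0}^s\binom{n-3}i+2\sum_{i=0}^{s-1}\binom{n-3}i,
\]
which is the stated bound by Pascal's rule.\qed

\end{document}
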